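\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Efficient estimation in case-control studies with prevalent cases under general follow-up and without stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prevalent cases in a case-control study over-represent long survivors. Mandal, Qin and Pfeiffer correct this bias by fitting a Cox model to follow-up data and substituting the fit into a logistic likelihood. Their two-step estimator of the log-odds ratios is asymptotically normal when incidence is stationary. We construct an estimator that attains the semi-parametric efficiency bound, both with and without stationarity. The cumulative baseline hazard need only be continuous. Censoring may depend on the covariates and on the time since diagnosis in any way that leaves the partial likelihood information nonsingular. If the covariates affect survival, the risk set may vanish and incident cases may be absent, with exactly one exception: a study without incident cases in which the relative hazard is an affine function of the covariates. There we prove that no regular estimator exists. We also show that the two-step estimator based on the partial likelihood is never efficient, and that its loss of efficiency is unbounded as follow-up becomes sparse. The new estimator requires one Cox fit, one convex program and one linear system.
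\end{abstract}

\section{Introduction}

A case-control study can be enlarged by recruiting prevalent cases, who were diagnosed earlier and are still alive. If an exposure affects survival, its distribution in these cases differs from that in incident cases, and the odds ratios must be corrected. Begg and Gray \cite{begg} gave a first correction. Maziarz et al \cite{maz} obtained efficient estimates under stationary incidence and a parametric survival model.

Mandal et al \cite{mqp} replaced the parametric model by a Cox model fitted to prospective follow-up of the cases. They regarded joint maximization of the likelihood as computationally prohibitive. Instead they estimated the survival distribution first, by partial likelihood or by an EM algorithm \cite{qin,liu}, and then treated it as known. Their theorem gives asymptotic normality with a sandwich variance, and its proof is written for the partial likelihood version. It does not identify the smallest attainable variance. It also needs a known distribution of onset times and a root-$n$ estimate of the restricted mean survival time. The latter can fail when few cases are at risk, a familiar difficulty with truncated data \cite{wood}.

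Related work shows that cross-sectional data are informative about survival. Chan \cite{chan} used the difference between the covariate distributions of incident and prevalent cases. Wu et al \cite{wu} improved on the partial likelihood, without stationarity, by using the association between covariates and truncation times. These papers concern survival parameters. To our knowledge, no efficient estimator of the odds ratios has been given for the model with follow-up in \cite{mqp}.

We give such an estimator. It is also efficient in the larger model in which the distribution of onset times is unknown, and it needs neither incident cases nor a risk set bounded away from zero. Section~\ref{sec:model} introduces the model and the information bound. Section~\ref{sec:est} describes the estimator and states the main theorem, which includes a necessary and sufficient condition for regular estimation. Section~\ref{sec:comp} compares it with the two-step estimator, and Section~\ref{sec:disc} discusses limitations. Proofs are in the Supplementary Material.

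\section{Models and likelihood}\label{sec:model}

\subsection{Background: controls, incident and prevalent cases}

We sample $n_0$ controls, $n_1$ incident cases and $n_2$ prevalent cases independently, with group indicators $I_0,I_1,I_2$. The fractions $\rho_j=n_j/n$, where $n=n_0+n_1+n_2$, are fixed as $n\to\infty$. We require $\rho_0,\rho_2>0$ and allow $\rho_1=0$. Let $P$ be the mixture of the three sampling laws with weights $\rho_j$, and $\Pn$ the pooled empirical measure. We write $Pf$ for $\int f\,dP$, and likewise for other measures.

Let $X\in\mathbb R^p$ be the covariates and $D=I_1+I_2$ the disease indicator. The backward time $A$, from diagnosis to sampling, lies in $(0,\xi]$ for prevalent cases, where $\xi<\infty$. We set $A=0$ for everyone else and write $U=(D,A)$.

The law $F$ of $X$ in controls is unspecified. Under the logistic model with log-odds ratios $\beta$, its law in incident cases is proportional to $e^{\beta^Tx}F(dx)$. The time $T$ from diagnosis to death has cumulative hazard $\Lambda(t)z(x)$, where $z(x)=e^{\gamma^Tx}$ and $\Lambda$ is unspecified. In prevalent cases $(X,A)$ has law proportional to
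\[
e^{\beta^Tx-\Lambda(a)z(x)}F(dx)G(da),
\]
where $G$ is the law of the backward time before truncation by death. Stationary incidence, as in \cite{maz,mqp}, makes $G$ uniform. We treat two models: \emph{$G$ known}, which includes stationarity, and \emph{$G$ unknown} and unrestricted. In both, the law of $(X,U)$ under $P$ is
\begin{equation}\label{eq:model}
e^{\psi}\,dQ,\qquad Q=F\otimes H,\qquad \psi=D\beta^TX-\Lambda(A)z(X).
\end{equation}
Here $H$ is a finite measure with $HI_0=\rho_0$, and it is proportional to $G$ on $\{A>0\}$. The intercepts of \cite{mqp} are normalizing constants absorbed in $H$.

\subsection{Prospective follow-up of the cases}

A case is followed from time $A$ until $Y=\min(T,C)$, and $\delta$ indicates an observed death. The censoring time $C\ge A$ is independent of $T$ given $(X,U)$. Its conditional law is unspecified, and $C=A$ is allowed. For controls put $C=Y=\delta=0$. A subject's likelihood is \eqref{eq:model} multiplied by $\{z\,d\Lambda(Y)\}^{\delta}e^{-z\{\Lambda(Y)-\Lambda(A)\}}$. With $0/0=0$, define
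\begin{gather*}
N(t)=\delta1(Y\le t),\qquad R(t)=1(A<t\le Y),\qquad dM=dN-Rz\,d\Lambda,\\
r(t)=P[R(t)z],\qquad E(t)=\frac{P[R(t)zX]}{r(t)},\qquad J=\int P[Rz(X-E)^{\otimes2}]\,d\Lambda .
\end{gather*}
We assume throughout:
\begin{itemize}
\item[(C1)] $Fe^{c|X|}<\infty$ for all $c$, as for bounded or normal covariates.
\item[(C2)] $\Lambda$ is finite and continuous, with $\Lambda(0)=0$.
\item[(C3)] The partial likelihood information $J$ is nonsingular.
\item[(C4)] Either $\gamma\ne0$, or $\inf_{0<t\le\xi}r(t)>0$.
\end{itemize}
Condition (C3) implies that $X$ has a nonsingular covariance matrix. Condition (C4) holds whenever there is a survival bias to correct.

\subsection{Scores and the information bound}\label{sec:info}

The function $r$ is left-continuous and of bounded variation. A \emph{break} is a function of $a\in[0,\xi]$ of either of the forms
\[
1(a\ge t)\ \text{ with }0<t\le\xi,\ r(t)=0,\qquad\quad 1(a>t)\ \text{ with }0\le t<\xi,\ r(t+)=0 .
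\]
There is no break exactly when $\inf_{(0,\xi]}r>0$. Without incident cases, $1(a>0)$ is always a break. At a break, $\Lambda$ can rise steeply without the follow-up detecting it, and the information bound must reflect this.

For $s\downarrow0$ consider the paths
\begin{gather*}
\beta+sb,\qquad\gamma+sc,\qquad dF_s\propto(1+sf)dF,\qquad dG_s\propto(1+sg)dG,\\
d\Lambda_s=(1+sk)d\Lambda+s\,d\kappa_s .
\end{gather*}
Here $f,g,k$ are bounded, and $g=0$ if $G$ is known. The functions $\kappa_s$ are continuous and nondecreasing, and converge to a finite nonnegative combination $h_0$ of breaks. Section~\ref{s:paths} constructs $\kappa_s$ so that the path is differentiable in quadratic mean. Up to a constant in each group, its score is
\begin{equation}\label{eq:score}
S=f(X)+g(U)+Db^TX-z\{\Lambda(A)c^TX+h(A)\}+\int(c^TX+k)\,dM,
\end{equation}
where $h(a)=\int_0^ak\,d\Lambda+h_0(a)$. Without breaks these are the usual smooth paths. An estimator is \emph{regular} if its error, scaled by $\sqrt n$, has the same limit law at $s=n^{-1/2}$ along all these paths.

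Let $\cT$ be the closed span in $L_2(P)$ of the scores and the group indicators. Define $\cT_0$ in the same way, using only scores with $b=0$. Let $S^*$ be the residual of $DX$ after projection on $\cT_0$, and put
\[
\cI=P[S^*S^{*T}].
\]
The scores form a convex cone, and the sample can be divided into independent, identically distributed blocks. If $\cI$ is nonsingular, Theorems 25.20 and 25.21 of \cite{vdv} therefore give two lower bounds. The limit law of every regular estimator is $N(0,\cI^{-1})$ convolved with another law. The local asymptotic minimax risk of any estimator, for any subconvex loss, is at least the risk of $N(0,\cI^{-1})$.

\section{Three-step parameter estimation}\label{sec:est}

Choose integers $m=m_n\to\infty$ with $m=o(\log\log n)$. Let $\iota=1(|X|\le m)$, and let $\wh F$ be the empirical law of $X$ in controls. The size of the risk set between two backward times is measured by
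\[
\omega(a',a)=\omega(a,a')=\inf_{a'<t\le a}r(t)\quad(a'<a),\qquad\omega(a,a)=0.
\]

\subsection{{\it Step 1.} Fit the Cox model}

Let $\wh\gamma$ maximize the partial likelihood with at-risk indicators $R$, and put $\wh z=e^{\wh\gamma^TX}$. Define $\wh r,\wh E,\wh\omega$ by replacing $(P,z)$ with $(\Pn,\wh z)$. Let $n\wh J$ be the observed information and $\wh\Lambda(t)=\int_0^t d\Pn N/\wh r$ the Breslow estimator. Beyond a break, $\wh\Lambda$ need not be consistent.

\subsection{{\it Step 2.} Obtain pilot estimates of $\beta$ and $\Lambda$}

Let $\bar x$ and $\bar z$ be the means of $X$ and $\wh z$ among controls with $\iota=1$. Let $(\wt\beta,\wt\Lambda)$ minimize
\begin{equation}\label{eq:pilot}
\Pn\Big[\iota D\exp\{-b^T(X-\bar x)+K(A)(\wh z-\bar z)\}+\wh\omega(0,A)^4\{K(A)-\wh\Lambda(A)\}^2\Big]
\end{equation}
over $|b|\le m$ and nondecreasing $K:[0,\xi]\to[0,m]$ with $K(0)=0$. We take $K$ to jump only at observed backward times, so this is a finite convex program. The first term adapts the interaction screening loss of \cite{vuffray,shah}. Put
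\[
\wt\psi=D\wt\beta^TX-\wt\Lambda(A)\wh z,\qquad \wh Hw=\frac{\Pn[\iota e^{-\wt\psi}w(U)]}{\wh F\iota},\qquad \wh Q=\wh F\otimes\wh H .
\]

\subsection{{\it Step 3.} Correct the pilot estimate of $\beta$}

By \eqref{eq:model}, weighting by $e^{-\psi}$ makes $X$ and $U$ independent. This supplies moment conditions, as in semi-parametric odds ratio models \cite{chen,trr}. They are sensitive to the error in $\wt\Lambda$. We cancel that error with Breslow increments, weighting each increment by $\omega^2$ so that none is used across a break.

For a polynomial $\chi(a)$ define
\begin{align*}
L\chi(a)&=\int\omega(a,a')^2\{\chi(a)-\chi(a')\}H(du'),\\
k_\chi(t)&=\iint_{a'<t\le a}\frac{\omega(a',a)^2}{r(t)}\{\chi(a)-\chi(a')\}H(du')H(du),
\end{align*}
where $a,a'$ are the backward times in $u,u'$. Symmetry and Fubini's theorem give
\begin{equation}\label{eq:parts}
H[hL\chi]=\iint_{a'<a}\omega^2\{\chi(a)-\chi(a')\}\{h(a)-h(a')\}\,dH\,dH=\int k_\chi r\,dh .
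\end{equation}
The first equality holds for $h(a)\in L_2(H)$, and the second for right-continuous $h$ of bounded variation.

List the boxes in $\mathbb R^p$ with rational corners as $B_1,B_2,\dots$, in such a way that $B_i\subset\{|x|\le i\}$. Let $w_1,w_2,\dots$ be the list $I_0,I_1,I_2,A,I_2L(a),A^2,I_2L(a^2),\dots$. Let $\Phi$ be the linear span of the functions
\begin{align}
&\{1_{B_i}(X)F(B_j)-1_{B_j}(X)F(B_i)\}\,\{w_l-I_0Hw_l/\rho_0\},\label{eq:basis1}\\
&1_{B_i}(X)\,I_2\,(w_l-Gw_l)\qquad\text{(included only if $G$ is known)}.\label{eq:basis2}
\end{align}
A finite coefficient vector $\tau$ specifies a function $\phi\in\Phi$ and a polynomial $\chi$ without constant term. Define, linearly in $\tau$,
\begin{gather*}
b_\tau=Q[\phi DX],\qquad \eta_\tau(u)=I_2\Big\{\int\phi(x,u)z(x)F(dx)-L\chi(a)\Big\},\\
c_\tau=J^{-1}\big\{Q[\phi z\Lambda(A)X]-P[\delta k_\chi(Y)E(Y)]\big\},\\
\varphi_\tau=e^{-\psi}\phi+\int\{k_\chi+c_\tau^T(X-E)\}\,dM .
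\end{gather*}
The function $\varphi_\tau$ is a candidate influence function. The quantities $b_\tau$ and $\eta_\tau$ measure its sensitivity to $\beta$ and to $\Lambda$.

Hats on $L,k_\chi,\phi,b_\tau,\eta_\tau,c_\tau$ mean that $F,H,P,z,r,\omega,E,J$ are replaced by their estimates, and $\Lambda$ by $\wt\Lambda$. Put
\begin{align*}
\wh Z_\tau&=\Pn[e^{-\wt\psi}\wh\phi]+\wh H[(\wh\Lambda-\wt\Lambda)\wh L\chi],\\
\wh V(\tau)&=\Pn[e^{-2\wt\psi}\wh\phi^2+\delta\wh k_\chi(Y)^2]+\wh c_\tau^T\wh J\wh c_\tau .
\end{align*}
Restrict $i,j,l$ and the degree of $\chi$ to be at most $m$. For each coordinate vector $v$, let $\wh\tau$ minimize the quadratic function
\begin{equation}\label{eq:crit}
\wh{\mathcal C}(\tau)=\wh V(\tau)+\sqrt n\,\{|\wh b_\tau-v|^2+\Pn\wh\eta_\tau^2\}+|\tau|^2/m ,
\end{equation}
and define $v^T\wh\beta=v^T\wt\beta+\wh Z_{\wh\tau}$. Minimizing a variance subject to approximate unbiasedness is an idea from debiased regression \cite{jm}. Approaching an efficiency bound through a growing set of moments goes back to Chamberlain \cite{cham}.

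We call $z$ \emph{affine} if $e^{\gamma^TX}=z_0+z_1^TX$ almost surely under $F$, for some constants $z_0\in\mathbb R$ and $z_1\in\mathbb R^p$.

\begin{theorem}\label{thm:main}
Assume (C1)--(C4), with $G$ either known or unknown.
\begin{itemize}
\item[(a)] If $\rho_1>0$ or $z$ is not affine, then $\cI$ is nonsingular and
\[
\sqrt n(\wh\beta-\beta)=\sqrt n\,\Pn[\cI^{-1}S^*]+o_p(1)\ \stackrel{\mathcal D}{\longrightarrow}\ N(0,\cI^{-1}).
\]
The estimator is regular and efficient, and $\wh V(\wh\tau)\to v^T\cI^{-1}v$ in probability.
\item[(b)] If $\rho_1=0$ and $z$ is affine, no regular estimator of $\beta$ exists. Moreover, every total variation neighborhood of $P$ contains laws in the model whose log-odds ratios are arbitrarily far from $\beta$.
\end{itemize}
\end{theorem}

For example, if $X$ has a density and $\gamma\ne0$, controls and prevalent cases suffice for efficient root-$n$ estimation, even without stationarity. For a single binary exposure, regular estimation requires incident cases, even under stationarity and complete follow-up.

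\section{Comparison with the two-step estimator}\label{sec:comp}

Let $\Omega$ be the asymptotic covariance matrix of the two-step estimator of $\beta$ in \cite{mqp}, with the partial likelihood and Breslow estimators in its first step.

\begin{theorem}\label{thm:comp}
Assume (C1)--(C3). Suppose that $G$ is known and uniform, $\rho_1>0$, there is no break, and $\Lambda$ is strictly increasing. Then $\Omega-\cI^{-1}$ is positive semidefinite and nonzero. If the follow-up of each case is retained independently with probability $q$, then $\operatorname{tr}\Omega/\operatorname{tr}\cI^{-1}\ge c_0/q$, for a constant $c_0>0$ that does not depend on $q$.
\end{theorem}

Thus the improvement is strict at every parameter value in this setting, and it can be arbitrarily large under heavy censoring.

\section{Discussion}\label{sec:disc}

The odds ratios can be estimated efficiently without maximizing the joint likelihood and without estimating the censoring distribution. Stationarity enters only through the moments \eqref{eq:basis2}. Omitting them gives the efficient estimator for unknown $G$.

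Part (b) of Theorem~\ref{thm:main} has a simple interpretation. Without incident cases, deaths immediately after diagnosis are never seen. They multiply the covariate density of the survivors by $e^{-sz(x)}$ for some $s>0$. This imitates a change of $\beta$ precisely when $z$ is affine. Further assumptions on the hazard near zero could exclude such deaths, but the Cox model itself does not.

Condition (C4) leaves out the case in which $\gamma=0$ and there is a break. There $\Lambda$ need not be identified, and we have not determined the efficiency bound. We make no claim about the joint maximum likelihood estimator, or about strict inefficiency of the EM version of the two-step method. Finally, the results are asymptotic. The slow growth of $m$ is a sufficient condition chosen for the proof, and its choice in finite samples remains to be studied.

\clearpage
\noindent{\Large\bf Supplementary Material}
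\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\medskip
\noindent We write $\|\cdot\|$ for the $L_2(P)$ norm. On functions of $U$ it is equivalent to the $L_2(H)$ norm, and $\|zh(A)\|\lesssim\|h(A)\|$, by (C1) and (C2). The variation norm of a function is its supremum norm plus its total variation. We write $W_n=\Ot(a_n)$ if $W_n=O_p(n^\epsilon a_n)$ for every $\epsilon>0$. Let $\mathcal G$ be the span of the group indicators if $G$ is known, and $L_2(H)$ otherwise.

\section{Local alternatives and proof of Theorem \ref{thm:main}(b)}\label{s:paths}

For a large constant $c_1$ put $\bar r(t)=Q[e^{c_1|X|}1(A<t)\Pr(C\ge t\mid X,U)]$. For $t\le\xi$,
\[
r(t)\ge Q[e^\psi ze^{-\Lambda(\xi)z}1(A<t)\Pr(C\ge t\mid X,U)].
\]
If $r(t_l)\to0$, the integrand of $\bar r(t_l)$ therefore tends to zero in measure, and $\bar r(t_l)\to0$ by dominated convergence.

Approximate the break $1(a\ge t)$ by a continuous distribution function on $(t-\epsilon_s,t)$, and the break $1(a>t)$ by one on $(t,t+\epsilon_s)$. Choose $\epsilon_s\downarrow0$ so that $\bar r\le s^2$ on the interval. Nonnegative combinations give $\kappa_s$, and $\kappa_s\to h_0$ pointwise and boundedly.

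By dominated convergence, the law of $(X,U)$ is differentiable in quadratic mean, with the non-martingale terms of \eqref{eq:score} as its score. During follow-up, the extra hazard due to $\kappa_s$ acts as an independent competing risk. It changes a subject's record with probability at most a constant times
\begin{equation}\label{eq:couple}
s\int\bar r\,d\kappa_s .
\end{equation}
This is $O(s^3)$, so the extra hazard contributes $o(s)$ to the Hellinger distance. What remains is an ordinary Cox submodel, with score $\int(c^TX+k)\,dM$. This proves \eqref{eq:score}.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Since $\rho_1=0$, we have $r(0+)=0$. Thus $\gamma\ne0$ by (C4), and $z=z_0+z_1^TX$ with $z_1\ne0$. The path with $b=z_1$, $h_0=1(a>0)$ and all other directions zero has $S=-z_0I_2$, which vanishes after centering within groups. At $s=n^{-1/2}$ the laws of the sample on and off this path merge in total variation. The limit law of a regular estimator would then be invariant under translation by $z_1$, which is impossible.

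Now fix any $s>0$ and replace $(\beta,\Lambda)$ by $(\beta+sz_1,\Lambda+s\kappa)$, where $\kappa$ is a continuous distribution function on $(0,\epsilon)$. As $\epsilon\downarrow0$, the unnormalized density of $(X,A)$ in prevalent cases converges, with domination, to $e^{-sz_0}$ times the original one. The bound \eqref{eq:couple} also tends to zero. Hence these laws converge to $P$ in total variation.
\end{proof}

\section{Approximation of the efficient influence function}

For $a'<a$, we have $\omega(a',a)=0$ if and only if some break separates $a'$ from $a$. To see the forward implication, take $t_l\in(a',a]$ with $r(t_l)\to0$ and pass to a constant or strictly monotone subsequence. The converse is immediate. The breaks thus partition $[0,\xi]$ into intervals, possibly single points, which we call \emph{cells}. Distinct points lie in the same cell exactly when $\omega>0$.

Call a pair $k\in L_2(r\,d\Lambda)$, $h(a)\in L_2(H)$ \emph{compatible} if $h(0)=0$ and
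\[
h(a)-h(a')=\int_{a'}^ak\,d\Lambda\quad\text{for $H\otimes H$-almost all $a'<a$ with }\omega(a',a)>0 .
\]
The integral exists, because
\begin{equation}\label{eq:cs}
\omega(a',a)\Big(\int_{a'}^a|k|\,d\Lambda\Big)^2\le\Lambda(\xi)\int k^2r\,d\Lambda .
\end{equation}

\begin{lemma}\label{lem:comp}
If $(k,h)$ is compatible, then $-zh(A)+\int k\,dM\in\cT_0$.
\end{lemma}

\begin{proof}
It suffices to show that $(k,h)$ lies in the closed span $\mathcal W$ of the pairs $(k',\int_0^\cdot k'd\Lambda)$, with $k'$ bounded, and $(0,j)$, with $j$ a break.

First let $k=0$. The compatible pairs $(0,h)$ form a closed space containing all $(0,j)$. We must show that such an $h$ vanishes if it is $H$-orthogonal to every break. Fix a cell $\Gamma$. The set $\Gamma^+$ of points above $\Gamma$ is empty or a nested union of sets $\{j=1\}$, so $H[h1_{\Gamma^+}]=0$. If $0\notin\Gamma$, then $\Gamma\cup\Gamma^+$ is a nested intersection of such sets, so $H[h1_\Gamma]=0$. Since $h$ is almost everywhere constant on $\Gamma$, it vanishes almost everywhere there. The same holds if $0\in\Gamma$, because $h(0)=0$ and $H$ has an atom at $a=0$. Applying this to the cell containing $t$ gives $H[h1(A\ge t)]=0$ for every $t$. Hence $h=0$.

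In general, only countably many cells have more than one point. They carry the measure $r\,d\Lambda$ on $(0,\xi]$, by left-continuity of $r$. Write $(k,h)$ as the orthogonal sum of its restrictions to these cells, the pair $(k1_{(\xi,\infty)},0)$, and a compatible pair $(0,h')$. The last two belong to $\mathcal W$.

On one such cell $\Gamma$, choose a version of $h$ satisfying $dh=k\,d\Lambda$. As $\Lambda$ is continuous, this relation survives truncating $h$ at $\pm c$ and replacing $k$ by $k1(|h|<c)$. We may therefore assume that $h$ is bounded. Let $[a_1,a_2]\uparrow\Gamma$, with $a_1=0$ if $0\in\Gamma$, and put $k'=k1_{[a_1,a_2]}\in L_2(\Lambda)$. The pairs $(k',h(a_1\vee a\wedge a_2)1_\Gamma)$ converge to $(k1_\Gamma,h1_\Gamma)$. Each differs from $(k',\int_0^\cdot k'd\Lambda)\in\mathcal W$ by a compatible pair with first component zero, so each belongs to $\mathcal W$.
\end{proof}

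Every $\phi\in\Phi$ is $Q$-orthogonal to functions of $X$ and to $\mathcal G$. In particular, $\varphi_\tau$ has mean zero in each group. The martingale isometry, \eqref{eq:parts} and the definition of $c_\tau$ give, for every score \eqref{eq:score},
\begin{equation}\label{eq:key}
P[\varphi_\tau S]=b^Tb_\tau-H[\eta_\tau h].
\end{equation}
Let $\cV$ be the space of all $\varphi_\tau$ with $\eta_\tau=0$, with no bound on the number of coefficients. By \eqref{eq:key}, $\cV\perp\cT_0$. Both $\cV$ and $\cT$ lie in the closed space
\[
\mathcal E=\Big\{\sigma(X,U)+\int(c^TX+k)\,dM:\ \sigma\in L_2(P),\ c\in\mathbb R^p,\ k\in L_2(r\,d\Lambda)\Big\}.
\]

\begin{lemma}\label{lem:dense}
Every element of $\mathcal E$ orthogonal to $\cV$ has the form \eqref{eq:score} with $b=0$, $f\in L_2(P)$, $g\in\mathcal G$ and $(k,h)$ compatible. Consequently these elements make up $\cT_0$, and $\cV$ is dense in $\mathcal E\ominus\cT_0$.
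\end{lemma}

\begin{proof}
Subtracting a score for $\gamma$, we may take $c=0$. Put $\mathsf K\phi=I_2\int\phi z\,dF$, which lies in the span $\mathcal U$ of the functions $I_2w_l$. Orthogonality to $\cV$ means that
\begin{equation}\label{eq:orth}
Q[\sigma\phi]+\int k_\chi kr\,d\Lambda=0\quad\text{whenever }\mathsf K\phi=I_2L\chi .
\end{equation}

Suppose $\gamma\ne0$. Choose a combination $\zeta$ of box indicators with $F\zeta=0$ and $F[\zeta z]=1$. For $w\in\mathcal U$ put $\mathsf Bw=\zeta\,(w-I_0Hw/\rho_0)\in\Phi$, so that $\mathsf K\mathsf Bw=w$. The functional $w\mapsto Q[\sigma\mathsf Bw]$ is bounded in $L_2(H)$, since $\zeta$ has bounded support. Write it as $-H[hw]$, with $h=I_2h\in L_2(H)$. Applying \eqref{eq:orth} to $(\phi-\mathsf B\mathsf K\phi,0)$ and to $(\mathsf BI_2L\chi,\chi)$ gives
\begin{equation}\label{eq:two}
Q[(\sigma+zh)\phi]=0\quad(\phi\in\Phi),\qquad H[hL\chi]=\int k_\chi kr\,d\Lambda\quad(\text{all }\chi).
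\end{equation}

The span of the $w_l$ is dense in $L_2(H)$. By \eqref{eq:basis1} and the first identity, for almost every $u$ the difference between $\sigma+zh$ at $u$ and in controls has the same $F$-average on all boxes of positive mass. Hence $\sigma+zh=f(X)+g(U)$, with $g\in L_2(H)$ and so $f\in L_2(P)$. If $G$ is known, \eqref{eq:basis2} forces $g$ to be constant in prevalent cases. Thus $g\in\mathcal G$.

Choose a point $a_\Gamma$ in each cell and put $y(a)=h(a)-\int_{a_\Gamma}^ak\,d\Lambda$ for $a\in\Gamma$. The second identity in \eqref{eq:two} reads
\[
\iint_{a'<a}\omega^2\{\chi(a)-\chi(a')\}\{y(a)-y(a')\}\,dH\,dH=0 .
\]
By \eqref{eq:cs} it extends from polynomials to all $\chi(a)\in L_2(H)$. Taking $\chi=\arctan y$ makes the integrand nonnegative and shows that $(k,h)$ is compatible.

Now suppose $\gamma=0$, so that $z=1$ and there is no break. If $G$ is unknown, then $\mathsf K\Phi=0$, and \eqref{eq:orth} gives $\sigma=f+g$ as above. Take $h=\int_0^\cdot k\,d\Lambda$ and replace $g$ by $g+h$.

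If $G$ is known, $\mathsf K$ maps into $\{w\in\mathcal U:Hw=0\}$. On that space use $\mathsf Bw=w1_{B_i}/F(B_i)$, for a box of positive mass. We obtain \eqref{eq:two}, with the second identity restricted to those $\chi$ for which $H[I_2L\chi]=0$. A linear functional that vanishes on the kernel of another is a multiple of it. Adding a multiple of $I_2$ to $h$ therefore removes the restriction, and it preserves the first identity. We conclude as before.

The last statement follows from Lemma~\ref{lem:comp} and $\cV\perp\cT_0$.
\end{proof}

\begin{lemma}\label{lem:approx}
Under the hypothesis of Theorem~\ref{thm:main}(a), $\cI$ is nonsingular. For every $v$ and $\epsilon>0$ there is a finite $\tau$ with $\eta_\tau=0$, $b_\tau=v$ and $\|\varphi_\tau\|^2\le v^T\cI^{-1}v+\epsilon$.
\end{lemma}

\begin{proof}
Take $\chi=0$ and $\phi=\zeta\,(w-I_0Hw/\rho_0)$, where $\zeta$ is a combination of box indicators with $F\zeta=0$. If $\rho_1>0$, use $w=I_1$. Otherwise use $w=I_2$ and also require $F[\zeta z]=0$. Then $\eta_\tau=0$ and $b_\tau=Hw\cdot F[\zeta X]$. This vector can take any value, because $1$ and the coordinates of $X$, together with $z$ in the second case, are linearly independent. Since $b_\tau=P[\varphi_\tau S^*]$ on $\cV$, the matrix $\cI$ is nonsingular.

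By Lemma~\ref{lem:dense}, $v^T\cI^{-1}S^*$ is a limit of elements of $\cV$, and their $b_\tau$ tend to $v$. Adding vanishing multiples of $p$ fixed elements of the kind just constructed makes $b_\tau=v$ exactly.
\end{proof}

\section{Asymptotic properties of the first two steps}

\begin{lemma}\label{lem:ep}
Let $\mathcal F_n$ be classes of functions bounded by $M_n=n^{o(1)}$, with bracketing entropy $\log N_{[\,]}(\epsilon,\mathcal F_n,L_2(P))\le M_n/\epsilon$. Then, uniformly over $f\in\mathcal F_n$,
\[
|(\Pn-P)f|\le\Ot(n^{-1/3})\,(\|f\|+n^{-1/3}).
\]
\end{lemma}

\begin{proof}
For functions bounded by $M$ and of norm less than $d$, Lemma 3.4.2 of \cite{vw} bounds the expected supremum of the empirical process by a constant times $j(d)\{1+Mj(d)/(d^2\sqrt n)\}$, where $j(d)=\int_0^d(1+\log N_{[\,]})^{1/2}$. Apply it in each group to the functions $n^{-1/3}f/(\|f\|+n^{-1/3})$. They satisfy an entropy bound of the same form, and $d\asymp n^{-1/3}$ gives the bound $n^{-1/6+o(1)}$.
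\end{proof}

Monotone functions with values in $[0,1]$ have $L_2$ bracketing entropy $O(1/\epsilon)$ \cite[Theorem 2.7.5]{vw}. With probability tending to one, each random function to which we apply Lemma~\ref{lem:ep} is formed from $n^{o(1)}$ real parameters and functions of $A$ or $Y$, all of size or variation norm $n^{o(1)}$. It is formed by sums, products of boundedly many factors, and exponentials. The exponentials occur only on $\{|X|\le m\}$, where they are at most $\exp(me^{O(m)})=n^{o(1)}$. The hypothesis of the lemma therefore holds in each application.

\begin{lemma}\label{lem:cox}
We have $J(\wh\gamma-\gamma)=\Pn\int(X-E)\,dM+\Ot(n^{-3/4})$. Both $|\wh J-J|$ and $\Pn[\delta|\wh E-E|(Y)]$ are $\Ot(n^{-1/2})$. With $r_n=\Pn[Rz]$, uniformly in $t$,
\[
r_n-r=O_p(n^{-1/2}),\qquad \wh r-r_n=rE^T(\wh\gamma-\gamma)+O_p(n^{-1}).
\]
\end{lemma}

\begin{proof}
Let $r^{(l)}=P[RzX^{\otimes l}]$ and $r_n^{(l)}=\Pn[RzX^{\otimes l}]$ for $l\le2$, and let $E_n=r_n^{(1)}/r_n$. Indicators of half-lines times a fixed square-integrable function form a Donsker class, so $r_n^{(l)}-r^{(l)}=O_p(n^{-1/2})$ uniformly. By (C1), $\max_i|X_i|=\Ot(1)$. By H\"older's inequality, $|r^{(l)}|\lesssim r^{1-\epsilon}$ for every $\epsilon\in(0,1)$.

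For $t>\xi$ we have $r(t)\le P[ze^{-z\{\Lambda(t)-\Lambda(\xi)\}}]$, which decreases faster than any power of $\Lambda(t)$. Thus $\int r^\epsilon d\Lambda<\infty$ for every $\epsilon>0$. It follows that the set $\mathcal R=\{t:r(t)\ge n^{-2}\}$ has $\Lambda$-measure $n^{o(1)}$, and that the expected number of deaths outside it, $n\int_{\mathcal R^c}r\,d\Lambda$, tends to zero. On $\mathcal R$,
\[
|r^{(l)}/r|\le n^{o(1)},\qquad |r_n^{(l)}/r_n-r^{(l)}/r|\le\Ot(n^{-1/2})/r .
\]
Markov's inequality gives $\Pn[\delta1_{\mathcal R}(Y)/r(Y)]=\Ot(1)$. Hence $\Pn[\delta|E_n-E|(Y)]=\Ot(n^{-1/2})$, and the normalized observed information at $\gamma$ is $J+\Ot(n^{-1/2})$.

With probability tending to one, the normalized score at $\gamma$ equals
\[
\Pn\int(X-E)\,dM-\Pn\int_{\mathcal R^c}(X-E)\,dM-\int_{\mathcal R}(E_n-E)\,d\Pn M .
\]
The second term has variance $O(n^{-1}\int_{\mathcal R^c}r^{3/4}d\Lambda)=O(n^{-2})$. The third has predictable variation $n^{-1}\int_{\mathcal R}|E_n-E|^2r_n\,d\Lambda=\Ot(n^{-3/2})$, because $r_n|E_n-E|=\Ot(n^{-1/2})$ on $\mathcal R$. It is $\Ot(n^{-3/4})$ by Lenglart's inequality.

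Empirical risk-set means and covariances are Lipschitz in $\gamma$, with constant $O(1+\max_i|X_i|^3)$. Concavity of the log partial likelihood now gives $\wh\gamma-\gamma=O_p(n^{-1/2})$, and Taylor expansion gives the remaining claims.
\end{proof}

We will use three elementary properties of the kernel $1(a'<t\le a)\,\omega(a',a)^2/r(t)$ and of its estimate.
\begin{itemize}
\item[(K1)] It is bounded by $\sup r$. On $(a',a]$, its variation in $t$ is at most that of $r$, since $r\ge\omega$ there.
\item[(K2)] It is monotone in $a$ on $\{a\ge t\}$, and in $a'$ on $\{a'<t\}$. Likewise $\omega(a,a')$ is monotone in $a$ on each side of $a'$.
\item[(K3)] It differs from its estimate by at most $3\sup|\wh r-r|$. Indeed, the partial derivatives of $\omega^2/r$ are bounded by $2$ and $1$ on the convex set $0\le\omega\le r$.
\end{itemize}
The variation norm of $\wh r$ is at most $3\Pn\wh z$, which converges in probability to a constant.

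From now on assume the hypothesis of Theorem~\ref{thm:main}(a), and put $\Delta=\wt\Lambda(A)-\Lambda(A)$.

\begin{lemma}\label{lem:pilot}
$d_n:=|\wt\beta-\beta|+\|\Delta\|=\Ot(n^{-1/3})$.
\end{lemma}

\begin{proof}
The pair $(\beta,\Lambda)$ is feasible in \eqref{eq:pilot} for large $n$. By (K1), Lemma~\ref{lem:cox} and integration by parts,
\[
\wh\omega(0,a)^2(\wh\Lambda-\Lambda)(a)=\int_0^a\frac{\wh\omega(0,a)^2}{\wh r}\,(d\Pn N-\wh r\,d\Lambda)=O_p(n^{-1/2})
\]
uniformly in $a\le\xi$. The penalty in \eqref{eq:pilot} is therefore $O_p(n^{-1})$ at the true value.

Let $x_m,z_m$ be the means of $X,z$ under $F$ given $\iota=1$. Let $\wh\ell(b,K)$ be the first term inside \eqref{eq:pilot}. Let $\ell(b,K)$ be the same expression with $(x_m,z,z_m)$ in place of $(\bar x,\wh z,\bar z)$. On $\{\iota=1\}$ these triples differ by $\Ot(n^{-1/2})$. Lemma~\ref{lem:ep} and the mean value theorem give
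\[
\Pn\{\wh\ell(\wt\beta,\wt\Lambda)-\wh\ell(\beta,\Lambda)\}=P\{\ell(\wt\beta,\wt\Lambda)-\ell(\beta,\Lambda)\}+\Ot(n^{-1/3})(d_n+n^{-1/3}).
\]
Put $y=-(\wt\beta-\beta)^T(X-x_m)+\Delta\,(z-z_m)$. Since $\int\iota y\,dF=0$ for every $u$,
\[
P\{\ell(\wt\beta,\wt\Lambda)-\ell(\beta,\Lambda)\}=Q[\iota De^{\beta^Tx_m-\Lambda(A)z_m}(e^y-1-y)]\ge n^{-o(1)}Q[\iota Dy^2].
\]

The covariance matrix of $(X,z)$ under $F$ given $\iota=1$ converges to that under $F$. If $z$ is not affine, the limit is nonsingular and $Q[\iota Dy^2]\gtrsim d_n^2$. If $\rho_1>0$, the incident cases, for whom $\Delta=0$, give $Q[\iota Dy^2]\gtrsim|\wt\beta-\beta|^2$. If in addition $\gamma\ne0$, then $z$ has positive variance, and the triangle inequality gives $Q[\iota Dy^2]\gtrsim d_n^2$ again. If $\gamma=0$, there is no break. The penalty at $\wt\Lambda$ is then at least a positive constant times $\Pn\Delta^2$, minus $O_p(n^{-1})$, and Lemma~\ref{lem:ep} lets us replace $\Pn\Delta^2$ by $\|\Delta\|^2$.

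In every case, minimality of $(\wt\beta,\wt\Lambda)$ yields $d_n^2\le\Ot(n^{-1/3})(d_n+n^{-1/3})$.
\end{proof}

\section{Asymptotic distribution of $\wh\beta$}

In this section $\tau$ has the $O(m^3)$ coordinates used in \eqref{eq:crit}.

\begin{lemma}\label{lem:exp}
Uniformly over $|\tau|\le1$,
\begin{gather}
|\wh b_\tau-b_\tau|+\sup|\wh\eta_\tau-\eta_\tau|+\big|\wh V(\tau)-\|\varphi_\tau\|^2\big|=\Ot(n^{-1/3}),\label{eq:plug}\\
\wh Z_\tau=\Pn\varphi_\tau-b_\tau^T(\wt\beta-\beta)+H[\eta_\tau\Delta]+\Ot(n^{-2/3}).\label{eq:exp}
\end{gather}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:cox} and \ref{lem:pilot}, $\iota(\wt\psi-\psi)$ has norm $\Ot(n^{-1/3})$ in both $L_2(P)$ and $L_2(Q)$. Since $P[\iota e^{-\psi}w]=F\iota\cdot Hw$, Lemma~\ref{lem:ep} gives $(\wh H-H)w=\Ot(n^{-1/3})$ uniformly over $w$ of variation norm at most one.

By (K1) and (K2), the functions $L\chi$, $k_\chi$ and their estimates have variation norm $n^{o(1)}$, with probability tending to one. Use (K3), and then replace one factor $\wh H$ by $H$ at a time. This shows that $\wh L\chi-L\chi$ and $\wh k_\chi-k_\chi$ are uniformly $\Ot(n^{-1/3})$. By Chebyshev's inequality, the $\wh F$-integrals of $1,X,z,zX$ over $B_1,\dots,B_m$ have errors $\Ot(n^{-1/2})$. So $\wh\phi-\phi$, $\wh b_\tau-b_\tau$ and $\wh\eta_\tau-\eta_\tau$ are uniformly $\Ot(n^{-1/3})$ too.

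The same replacements, with Lemma~\ref{lem:pilot}, handle the term $\wh Q[\wh\phi\wh z\wt\Lambda X]$ in $\wh c_\tau$. In the remaining terms of $\wh c_\tau$ and $\wh V$, replace the estimated functions by their population versions using Lemmas~\ref{lem:ep} and \ref{lem:cox}. Then apply Chebyshev's inequality to the $n^{o(1)}$ resulting averages. This proves \eqref{eq:plug}.

For \eqref{eq:exp}, write $\doteq$ for equality up to $\Ot(n^{-2/3})$. The $Q$-integral of an estimated function \eqref{eq:basis1} is a product of factors of orders $\Ot(n^{-1/2})$ and $\Ot(n^{-1/3})$. That of an estimated function \eqref{eq:basis2} is zero. Thus $Q\wh\phi\doteq0$, while $Q\phi=0$. By Lemma~\ref{lem:ep} and Taylor expansion,
\begin{align*}
\Pn[e^{-\wt\psi}\wh\phi]&\doteq\Pn[e^{-\psi}\phi]+Q[\wh\phi\,e^{\psi-\wt\psi}]\doteq\Pn[e^{-\psi}\phi]-Q[\phi(\wt\psi-\psi)]\\
&\doteq\Pn[e^{-\psi}\phi]-b_\tau^T(\wt\beta-\beta)+Q[\phi z\Delta]+Q[\phi z\Lambda(A)X]^T(\wh\gamma-\gamma).
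\end{align*}
Lemma~\ref{lem:ep} and the Cauchy--Schwarz inequality give $\wh H[\Delta\wh L\chi]\doteq H[\Delta L\chi]$. The sample version of \eqref{eq:parts} is exact, so
\begin{align*}
\wh H[(\wh\Lambda-\Lambda)\wh L\chi]&=\int\wh k_\chi\,d\Pn M-\int\wh k_\chi(\wh r-r_n)\,d\Lambda\\
&\doteq\Pn\int k_\chi\,dM-P[\delta k_\chi(Y)E(Y)]^T(\wh\gamma-\gamma).
\end{align*}
In the last step we used Lemmas~\ref{lem:ep} and \ref{lem:cox}, the fact that $k_\chi$ and $\wh k_\chi$ vanish beyond $\xi$, and the identity
\[
\int(\wh k_\chi-k_\chi)\,d\Pn M=(\Pn-P)[\delta(\wh k_\chi-k_\chi)(Y)]-\int(\wh k_\chi-k_\chi)(r_n-r)\,d\Lambda .
\]
Combine the three expansions. The terms in $\wh\gamma-\gamma$ sum to $c_\tau^TJ(\wh\gamma-\gamma)$, and Lemma~\ref{lem:cox} gives \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix $v$ and put $\varphi^*=v^T\cI^{-1}S^*$. Let $\tau_n$ minimize the deterministic function
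\[
\mathcal C_n(\tau)=\|\varphi_\tau\|^2+\sqrt n\,\{|b_\tau-v|^2+\|\eta_\tau\|^2\}+|\tau|^2/m .
\]
By Lemma~\ref{lem:approx}, $\limsup\mathcal C_n(\tau_n)\le\|\varphi^*\|^2$. Hence $b_{\tau_n}\to v$ and $\|\eta_{\tau_n}\|\to0$. By \eqref{eq:key}, $P[(\varphi_{\tau_n}-\varphi^*)S]\to0$ for every score $S$. Since $\|\varphi_{\tau_n}\|$ is bounded, this extends to all $S\in\cT$, including $\varphi^*$. Therefore
\begin{equation}\label{eq:conv}
\|\varphi_{\tau_n}-\varphi^*\|^2=\|\varphi_{\tau_n}\|^2-\|\varphi^*\|^2+o(1)\to0 .
\end{equation}

Next use \eqref{eq:plug}, Lemma~\ref{lem:ep} for $\wh\eta_\tau^2$, and homogeneity in $\tau$. Uniformly over all $\tau$,
\begin{align*}
|\wh{\mathcal C}(\tau)-\mathcal C_n(\tau)|&\le\Ot(n^{-1/6})|\tau|^2+\Ot(n^{1/6})\,|\tau|\,\{|b_\tau-v|+\|\eta_\tau\|\}\\
&\le\Ot(n^{-1/12})\,\mathcal C_n(\tau).
\end{align*}
The second line holds because $|\tau|^2\le m\,\mathcal C_n(\tau)$ and $|b_\tau-v|+\|\eta_\tau\|\le2n^{-1/4}\mathcal C_n(\tau)^{1/2}$. It follows that $\mathcal C_n(\wh\tau)\le\mathcal C_n(\tau_n)+\Ot(n^{-1/12})$. Strong convexity gives $\mathcal C_n(\wh\tau)-\mathcal C_n(\tau_n)\ge|\wh\tau-\tau_n|^2/m$. Consequently
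\[
|\wh\tau|=\Ot(1),\qquad|b_{\wh\tau}-v|+\|\eta_{\wh\tau}\|=O_p(n^{-1/4}),\qquad|\wh\tau-\tau_n|=\Ot(n^{-1/24}).
\]

By \eqref{eq:exp} and Lemma~\ref{lem:pilot},
\begin{align*}
v^T(\wh\beta-\beta)&=\Pn\varphi_{\wh\tau}+(v-b_{\wh\tau})^T(\wt\beta-\beta)+H[\eta_{\wh\tau}\Delta]+\Ot(n^{-2/3})\\
&=\Pn\varphi_{\wh\tau}+\Ot(n^{-7/12}).
\end{align*}
The $O(m^3)$ coordinate functions of $\tau\mapsto\varphi_\tau$ have mean zero in each group and norm at most $n^{o(1)}$. Thus $\Pn\varphi_{\wh\tau-\tau_n}=\Ot(n^{-13/24})$. By \eqref{eq:conv} and Chebyshev's inequality, $\Pn(\varphi_{\tau_n}-\varphi^*)=o_p(n^{-1/2})$. This proves the linear expansion, and the central limit theorem in each group gives normality.

Since $P[\cI^{-1}S^*S]=b$ for every score, Le Cam's third lemma gives regularity. Efficiency follows from Section~\ref{sec:info}. Finally, $\wh V(\wh\tau)=\|\varphi_{\wh\tau}\|^2+o_p(1)\to\|\varphi^*\|^2$ in probability.
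\end{proof}

\section{Proof of Theorem \ref{thm:comp}}

\emph{Influence function of the two-step estimator.} Let $\pi_j(x)=P(I_j=1\mid X=x)$. The second step of \cite{mqp} is a three-group logistic regression with offset $\log\mu(x)$ for prevalent cases, where $\mu(x)=\int_0^\xi e^{-\Lambda(a)z(x)}da$. If $\mu$ were known, its influence function for $\beta$ would be
\[
\sigma=(P\sigma_\circ^{\otimes2})^{-1}\sigma_\circ,\qquad\sigma_\circ=\sum_{j=1,2}(I_j-\pi_j)(X-x_j),
\]
where the vectors $x_1,x_2$ give $\sigma_\circ$ mean zero in each group.

A perturbation $(\dot\Lambda,\dot\gamma)$ changes $\log\mu(x)$ by minus the conditional mean of $z\{\dot\Lambda(A)+\Lambda(A)x^T\dot\gamma\}$ in prevalent cases with $X=x$. It therefore changes the estimator by $P[\sigma z\{\dot\Lambda(A)+\Lambda(A)X^T\dot\gamma\}]$. Insert the Breslow linearization $d\dot\Lambda=d\Pn M/r-E^T\dot\gamma\,d\Lambda$ and Lemma~\ref{lem:cox}. The $i$th coordinate of the two-step influence function is then
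\begin{equation}\label{eq:ts}
\sigma_i+\int\{k_i+c_i^T(X-E)\}\,dM,
\end{equation}
where
\[
k_i(t)r(t)=P[\sigma_iz1(A\ge t)],\qquad Jc_i=P[\sigma_iz\Lambda(A)X]-P[\delta k_i(Y)E(Y)].
\]
The calculation giving \eqref{eq:key} shows that the inner product of \eqref{eq:ts} with a score \eqref{eq:score} is $b_i$. Hence $\Omega\ge\cI^{-1}$, with equality only if every function \eqref{eq:ts} lies in $\cT$.

\emph{Equality would force the martingale terms to vanish.} By Lemma~\ref{lem:dense}, an element of $\cT$ has the form \eqref{eq:score} with $(k,h)$ compatible and $g$ constant in each group. For \eqref{eq:ts} this means $c=c_i$ and $k=k_i-c_i^TE$. Among prevalent cases $\sigma_i$ does not depend on $A$, so neither does $\Lambda(A)c_i^TX+h(A)$. Thus $c_i=0$ and $h$ is almost everywhere constant on $(0,\xi]$. Compatibility gives $k_i=0$.

\emph{The martingale terms do not all vanish.} Suppose that $k_i=0$ and $c_i=0$ for all $i$. Then $P[\sigma z1(A\ge t)]=0$ for every $t\in(0,\xi]$, by continuity and strict monotonicity of $\Lambda$. In prevalent cases $\sigma_\circ$ equals
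\[
\theta(X)=\pi_0\,(X-x_2)+\pi_1\,(x_1-x_2).
\]
Differentiating in $t$ gives $F[\theta ze^{\beta^TX-\lambda z}]=0$ for $0<\lambda<\Lambda(\xi)$. By uniqueness of Laplace transforms, $F[\theta e^{\beta^TX}\mid z]=0$.

Let $\gamma\ne0$, and suppose $\gamma^Tx_1\ge\gamma^Tx_2$; the other case follows by reversing the inequalities. We have $\gamma^T\theta>0$ on the $z$-measurable set $\{\gamma^TX>\gamma^Tx_2\}$, so that set is null. In controls, therefore,
\[
\gamma^T\sigma_\circ=\pi_1\gamma^T(x_1-X)+\pi_2\gamma^T(x_2-X)
\]
is a sum of two nonnegative terms. It has mean zero, so $\gamma^TX$ is constant. This contradicts (C3).

If $\gamma=0$, the two case groups have the same covariate law and $x_1=x_2$. Since $P[\sigma DX^T]$ is the identity matrix, $P[\sigma I_2X^T]$ is $\rho_2/(\rho_1+\rho_2)$ times the identity. In prevalent cases $A$ is independent of $X$. Hence $P[\sigma\Lambda(A)X^T]\ne0$, which contradicts $k_i=0$ and $c_i=0$. This proves $\Omega\ne\cI^{-1}$.

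\emph{Sparse follow-up.} Retaining follow-up with probability $q$ multiplies $r$ and $J$ by $q$, and leaves $\sigma$ and $E$ unchanged. The nonzero covariance matrix of the martingale terms in \eqref{eq:ts} is thus multiplied by $1/q$. The functions $\varphi_\tau$ with $w=I_1$ in the proof of Lemma~\ref{lem:approx} do not involve follow-up. They bound $\cI^{-1}$ from above, independently of $q$. \qed

\end{document}
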